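# Bifurcation loci of finite type transcendental maps have full Hausdorff dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shishikura, Tan Lei and McMullen proved that a nonempty bifurcation locus of rational maps has full Hausdorff dimension. We prove this for every natural family of transcendental entire or meromorphic functions with finitely many singular values. We also show that a generic map in the bifurcation locus has hyperbolic dimension two. There is no assumption on order, poles, critical points or the shape of tracts. The main step is a universality theorem: wherever an asymptotic value is active, rescaled return maps converge to the family $e^z+c$.

## 1. Introduction

Let $f:\mathbb C\to\hat{\mathbb C}$ be transcendental meromorphic, possibly entire. It is of *finite type* if its set $S(f)\subset\hat{\mathbb C}$ of critical and asymptotic values is finite. A *natural family* over a connected complex manifold $M$ is a holomorphic family of meromorphic maps
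$$f_\lambda=\varphi_\lambda\circ f\circ\psi_\lambda^{-1},\qquad \lambda\in M.$$
Here $\varphi_\lambda,\psi_\lambda$ are quasiconformal homeomorphisms of $\hat{\mathbb C}$ depending holomorphically on $\lambda$, and $\psi_\lambda(\infty)=\infty$. These are the standard parameter spaces of finite type maps [EL, ABF1].

For $v\in S(f)$ put
$$v(\lambda)=\varphi_\lambda(v),\qquad P_n(\lambda)=f_\lambda^n(v(\lambda)).$$
The value $v$ is *passive* at $\lambda_0$ if, near $\lambda_0$, either some $P_n$ is identically $\infty$, or all $P_n$ are defined and form a normal family. The remaining parameters form the closed *activity locus* $\mathcal A(v)$. By [ABF1, Theorem E], the *bifurcation locus*, where $J$-stability fails, is $\mathrm{Bif}=\bigcup_v\mathcal A(v)$.

A *hyperbolic set* of a holomorphic map $g$ is a compact set $X\subset\mathbb C$ with $g(X)\subset X$ and $|(g^N)'|>1$ on $X$ for some $N$. We write $\dim$ for Hausdorff dimension. The *hyperbolic dimension* $\dim_{\rm hyp}g$ is the supremum of the dimensions of hyperbolic sets. It is at most the dimension of the Julia set $J(g)$.

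### Previous results

Shishikura [Sh] proved that the boundary of the Mandelbrot set has dimension two, and that its generic point has hyperbolic dimension two. Tan Lei [T2] and McMullen [Mc] proved full dimension for all nonempty bifurcation loci of rational maps. Gauthier [Gau] proved it for the support of the bifurcation measure.

For transcendental maps there were three kinds of partial results.

* **Active critical points.** McMullen's argument is local. It gives copies of the bifurcation locus of $z^\nu+c$ near a non-exceptional active critical point; see [ABF2]. It does not apply to asymptotic values.
* **Escaping parameters.** Qiu [Q] proved that these have dimension two in the exponential family. Bailesteanu, Balan and Schleicher [BBS] showed that the endpoints of parameter rays carry this dimension. Gałązka [Ga] obtained the lower bound $4/3$ for an elliptic family. This approach relies on large escaping sets. In finite type, however, the escaping set can have dimension $1$ for entire maps [FS] and $0$ for meromorphic maps [AC].
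* **Active asymptotic values.** Astorg, Benini and Fagella [ABF2] embed the boundary of their *Tandelbrot set* $\mathcal T$ topologically in $\mathcal A(v)$. They need a tract that is a quasidisk and a simple pole that is not a singular value, so entire maps are excluded. To my knowledge, the dimension of $\partial\mathcal T$ itself was unknown.

### New results

Throughout, $(f_\lambda)_{\lambda\in M}$ is a natural family of finite type transcendental meromorphic maps, $v$ is a singular value, and $m=\dim_{\mathbb C}M$.

**Theorem A.**

1. *If an open set $V\subset M$ meets $\mathcal A(v)$, then $\dim(V\cap\mathcal A(v))=2m$. This remains true if one counts only parameters for which the orbit of $v(\lambda)$ lands in a hyperbolic set.*
2. *The parameters with $\dim_{\rm hyp}f_\lambda=2$ form a dense $G_\delta$ subset of $\mathcal A(v)$.*

*Hence $\mathrm{Bif}$ has full dimension near each of its points, and $\dim J(f_\lambda)=2$ for generic $\lambda\in\mathrm{Bif}$.*

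The new case is that of an asymptotic value. Its proof uses no parabolic implosion and rests on the following theorem.

**Theorem B.** *Let $V\subset M$ be open and meet $\mathcal A(v)$. There are integers $k_n,N_n$, holomorphic maps $\lambda_n:D(0,R_n)\to V$ with $R_n\to\infty$, and invertible affine maps $\chi_{n,c}$ depending holomorphically on $c$, such that*
$$P_{k_n}(\lambda_n(c))=\chi_{n,c}(c)$$
*and*
$$g_{n,c}(\zeta):=\chi_{n,c}^{-1}\circ f_{\lambda_n(c)}^{N_n}\circ\chi_{n,c}(\zeta)\longrightarrow g_c(\zeta)$$
*locally uniformly in $(c,\zeta)\in\mathbb C^2$. If $v$ is an asymptotic value, then $g_c(\zeta)=e^\zeta+c$. Otherwise $g_c(\zeta)$ is either $e^\zeta+c$ or $\zeta^\nu+c$ for some $\nu\ge2$.*

The polynomial alternative adapts [Mc] and is included for completeness.

**Corollary C.**

1. *The bifurcation locus of $\lambda\tan z$ and the boundary $\partial\mathcal T$ have dimension two.*
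2. *For every finite type transcendental meromorphic $f$ there are $a\neq0$ and $b$ with $\dim_{\rm hyp}(af+b)=2$.*

Albrecht and Bishop [AB] constructed finite type entire maps whose Julia sets have dimension close to one. Their work raises the question whether the supremum of $\dim J$ over a quasiconformal equivalence class is always two. By part 2 it is, and it is attained.

### Method

We use the key idea of [BBS, §2]. The parameter maps $P_n$ are not iterates. But once $P_n$ maps a tiny parameter disk conformally onto a disk of fixed size, further dependence on the parameter is a small error. The singular orbit can then be steered as in a single dynamical plane.

In [BBS] the orbit is followed to infinity. We instead send it into a tract over $v$, to exactly the depth $t$ at which the contraction $e^{-t}$ cancels the accumulated expansion. The geometry of an arbitrary tract costs only a power of $t$, whereas the parameter disk is exponentially small in $t$.

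Dobbs [Do] used deep returns to produce attracting cycles in the exponential family. Our Section 3 adapts [Sh, §3], and Lemma 5 uses the rescaling of Tan Lei [T1].

## 2. Known facts

**(F1) Julia sets** [Be]. The set $J(f)$ is perfect, and repelling periodic points are dense in it.

Suppose $y\in\hat{\mathbb C}$ has infinitely many preimages and $U\subset\mathbb C$ is an open set meeting $J(f)$. Then $f^q(z)=y$ for some $z\in U$ and $q\ge1$. Indeed, either some iterate has a pole in $U$, and then its image contains a neighbourhood of $\infty$, or Montel's theorem applies.

**(F2) Tracts** (see [Be, ABF1]). At most two values have finitely many preimages, and such values are asymptotic values (Picard, Iversen).

Let $f$ be of finite type. If $v\in\mathbb C$ is an asymptotic value, there is a univalent $\Phi$ on a left half-plane with
$$f(\Phi(w))=v+e^w,\qquad \Phi(w)\to\infty\ \text{ as }\operatorname{Re}w\to-\infty .$$
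If $\infty$ is an asymptotic value, there is a univalent $\Psi$ on a right half-plane with $f(\Psi(u))=e^u$ and $\Psi(u)\to\infty$ as $\operatorname{Re}u\to+\infty$.

**(F3) Stability of hyperbolic sets** ([Sh, (1.2) and §2]; the proof is local). Let $X$ be a hyperbolic set of $g$, and let $\Omega$ be a bounded neighbourhood of $X$ on which $g$ is bounded and holomorphic. There are $\eta,\delta>0$ with the following properties.

Every holomorphic $G$ with $\|G-g\|_\Omega<\eta$ has a hyperbolic set $h_G(X)\subset\Omega$, where $h_G$ is a conjugacy and $h_g=\mathrm{id}$. The point $h_G(x)$ is continuous in $(G,x)$ and holomorphic in $G$. A $G$-orbit that stays $\delta$-close to an orbit in $h_G(X)$ equals that orbit. Inverse branches of $G^n$ along orbits in $h_G(X)$ are defined and univalent on disks of radius $4\delta$.

In a family we write $h_\lambda$ for $h_{f_\lambda}$. We also need a Hölder estimate. If $\|G-g\|_\Omega\le\tau\eta$ with $0<\tau<1$, then
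$$|x-y|\le K|h_G(x)-h_G(y)|^{\alpha},\qquad \alpha=\frac{1-\tau}{1+\tau},\quad K=1+\operatorname{diam}\Omega. \tag{1}$$
To see this, put $G_\zeta=g+\zeta(G-g)/\tau$ for $|\zeta|<1$. Apply Harnack's inequality to the positive harmonic function $\log\bigl(K/|h_{G_\zeta}(x)-h_{G_\zeta}(y)|\bigr)$ at $\zeta=0$ and $\zeta=\tau$.

Thus $\dim h_G(X)\ge\alpha\dim X$. In particular, hyperbolic dimension is lower semicontinuous.

**(F4) Radial points** (Rempe [R]). Let $g$ be transcendental entire. Call $z\in J(g)$ *radial* if there is $r>0$ such that, for infinitely many $n$, the spherical disk of radius $r$ about $g^n(z)$ pulls back univalently along the orbit to $z$. The set of radial points has dimension $\dim_{\rm hyp}g$.

**(F5) Shishikura's theorem.** For $\nu\geq2$ and $s<2$, some $c$ in the bifurcation locus of $z^\nu+c$ satisfies $\dim_{\rm hyp}(z^\nu+c)>s$.

This is [Sh, Theorem 2], applied as in [Sh, Corollary 3(ii)]; see also [Mc, §5] for $\nu>2$. We use it only when $v$ is not an asymptotic value.

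**Lemma 1.** *Every finite type transcendental meromorphic $f$ has $\dim_{\rm hyp}f>0$.*

*Proof.* This is well known; we recall the argument. Choose a repelling periodic point $p$ that is not in the forward orbit of $S(f)$. Let $h_1$ be the contracting inverse branch of the return map on a small disk $D_0$ about $p$.

By (F1) and (F2), $f^q(x)=p$ for some $x\in D_0\setminus\{p\}$. By the choice of $p$, $(f^q)'(x)\ne0$. Let $h_2$ be the corresponding inverse branch on a disk $D\subset D_0$ about $p$, so small that $\overline{h_2(D)}\subset D_0\setminus\{p\}$.

For $j$ large and then $i$ large, $h_1^j\circ h_2$ and $h_1^i$ map $D$ univalently onto domains with disjoint closures in $D$. Their limit set generates a hyperbolic set of positive dimension [Sh, Lemmas 2.1 and 2.2]. ∎

## 3. From hyperbolic sets to parameters

Call $\lambda_1$ a *landing parameter* if, for some $k$, the point $x=P_k(\lambda_1)$ lies in a hyperbolic set of $f_{\lambda_1}$ and $P_k(\lambda)\not\equiv h_\lambda(x)$ near $\lambda_1$. A landing parameter of a subfamily is also one of the whole family.

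**Lemma 2.** *Landing parameters belong to $\mathcal A(v)$.*

*Proof.* No $P_n(\lambda_1)$ equals $\infty$. So if $v$ were passive at $\lambda_1$, the $P_n$ would be equicontinuous there. For $\lambda$ near $\lambda_1$, the $f_\lambda$-orbits of $P_k(\lambda)$ and $h_\lambda(x)$ would then stay $\delta$-close forever. By (F3) they would coincide, a contradiction. ∎

**Lemma 3.** *Let $W\subset M$ be a coordinate ball meeting $\mathcal A(v)$, over which a hyperbolic set $X$ continues as in (F3). Let $x_1,x_2,x_3\in X$ be distinct. There are $k$, $i$ and $\lambda_1\in W$ such that $P_k(\lambda)-h_\lambda(x_i)$ is holomorphic near $\lambda_1$ and vanishes at $\lambda_1$, but not identically.*

*Proof.* A Möbius map depending holomorphically on $\lambda$ sends the points $h_\lambda(x_i)$ to $0,1,\infty$. So the theorems of Montel and Picard apply to these moving targets.

Suppose first that all $P_k$ are finite on $W$. They do not form a normal family, so some $P_k(\lambda)-h_\lambda(x_i)$ has a zero. If it vanished identically, $(P_n)_{n\ge k}$ would be bounded, hence normal.

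Otherwise let $k$ be minimal such that $P_k$ takes the value $\infty$ on $W$. By activity, $P_k\not\equiv\infty$. Restrict to a small holomorphic disk in which $P_k$ has a single pole $\lambda'$. Then $P_{k+1}$ is meromorphic on the punctured disk.

Let $z_j\to\infty$. Then $\psi_\lambda(z_j)\to\infty$ locally uniformly in $\lambda$. Hurwitz's theorem, applied to the reciprocals, gives $\mu_j\to\lambda'$ with $P_k(\mu_j)=\psi_{\mu_j}(z_j)$. Hence
$$P_{k+1}(\mu_j)=\varphi_{\mu_j}(f(z_j)).$$
Since $f$ has no limit at $\infty$, the function $P_{k+1}$ has an essential singularity at $\lambda'$. By Picard's theorem it meets some $h_\lambda(x_i)$. It does not equal $h_\lambda(x_i)$ identically, since the latter is holomorphic at $\lambda'$. ∎

**Lemma 4.** *Let $\lambda_0\in\mathcal A(v)$, let $V$ be a neighbourhood of $\lambda_0$, and let $0<s<\dim_{\rm hyp}f_{\lambda_0}$. There is a coordinate box $B\times\Delta\subset V$, with $B\subset\mathbb C^{m-1}$ a ball and $\Delta$ a disk, such that the landing parameters of each subfamily $\{b\}\times\Delta$ form a set of dimension greater than $s$.*

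*Consequently, the landing parameters in $V$ have dimension at least $2m-2+s$.*

*Proof.* Choose a hyperbolic set $X$ of $f_{\lambda_0}$ and $s'$ with $s<s'<\dim X$. Call $x\in X$ *thick* if all its neighbourhoods in $X$ have dimension greater than $s'$. The other points are covered by countably many sets of dimension at most $s'$. So there are infinitely many thick points.

Take a ball $W\subset V$ about $\lambda_0$ on which (1) holds with $\alpha s'>s$. Lemma 3 gives $k$, a thick point $x$, and a zero $\lambda_1\in W$ of $P_k(\lambda)-h_\lambda(x)$. Choose coordinates $\lambda=(b,\mu)$ centred at $\lambda_1$ in which this zero is isolated on $\{b=0\}$.

By Rouché's theorem there are $B$, $\Delta$ and a neighbourhood $Y$ of $x$ in $X$ with the following property. For all $b\in B$ and $y\in Y$, the function
$$\mu\mapsto P_k(b,\mu)-h_{(b,\mu)}(y)$$
has a zero in $\Delta$ and none on $\partial\Delta$.

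Fix $b$ and drop it from the notation. Let $E\subset\Delta$ be the set of all these zeros. They are landing parameters of the subfamily. The map $E\to Y$, $\mu\mapsto y=h_\mu^{-1}(P_k(\mu))$, is onto. By (1) and Cauchy's estimates,
$$|y-y'|\le K\bigl(|P_k(\mu)-P_k(\mu')|+|h_{\mu'}(y')-h_\mu(y')|\bigr)^\alpha\le K'|\mu-\mu'|^\alpha .$$
Therefore $\dim E\ge\alpha\dim Y>s$.

The last claim follows from the slicing inequality [Ma, Theorem 7.7]. For every $L\subset B\times\Delta$,
$$\int^*_B\mathcal H^s\bigl(L\cap(\{b\}\times\Delta)\bigr)\,db\le \mathrm{const}\cdot\mathcal H^{2m-2+s}(L).\qquad∎$$

## 4. The parameter maps reach large scale

Let $V$ be an open set meeting $\mathcal A(v)$. By Lemmas 1 and 4, there is a holomorphic disk $\Delta\subset V$ whose subfamily has uncountably many landing parameters. In Sections 4–6 we work in this subfamily.

Call the singular values and the critical points of $f_\lambda$ *marked points*. They are countably many holomorphic functions of $\lambda$, transported by $\varphi_\lambda$ and $\psi_\lambda$ respectively. Consider all equations
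$$f_\lambda^j(a(\lambda))=b(\lambda),\qquad j\ge0,\quad a,b\text{ marked},$$
each on the open set where its left side is defined. Together they have only countably many isolated solutions. Choose a landing parameter that is not one of these.

Take this parameter as the base point $\lambda=0$. Replacing $\varphi_\lambda,\psi_\lambda$ by $\varphi_\lambda\varphi_0^{-1},\psi_\lambda\psi_0^{-1}$, we may assume that $f=f_0$, $\varphi_0=\psi_0=\mathrm{id}$ and $v=v(0)\in\mathbb C$. We then have:

**(G)** *Every relation $f_\lambda^j(a(\lambda))=b(\lambda)$ between marked points that holds at $0$ holds near $0$. If $f^j(a(0))$ is defined, the local degree of $f_\lambda^j$ at $a(\lambda)$ is constant near $0$.*

The second sentence follows from the first, because critical points keep their multiplicities in a natural family.

From now on $n$ runs through an infinite set of integers, which we thin out when needed.

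**Lemma 5.** *There are an integer $d\ge1$, a number $\gamma>0$, integers $k_n\to\infty$, complex numbers $\rho_n\to\infty$ and an open set $U\subset\mathbb C$ meeting $J(f)$ with the following property.*

*For each $z_*\in U$ there are a disk $D_*$ centred at $z_*$, a number $\beta\ne0$ and, for large $n$, univalent maps $\Lambda_n:D_*\to\Delta$ such that*
$$P_{k_n}(\Lambda_n(z))=z,\qquad \sup_{D_*}|\Lambda_n|=O(|\rho_n|^{-\gamma}). \tag{2}$$
*Moreover, for $\lambda=\Lambda_n(z)$,*
$$f_\lambda^{k_n}(v(\lambda)+u)=z+\beta\rho_nu^d\,(1+o(1)) \tag{3}$$
*in the joint limit $n\to\infty$, $z\to z_*$, $\rho_nu^d\to0$.*

*Proof.* Let $x=P_k(0)$ lie in the hyperbolic set $X$. Put
$$x(\lambda)=h_\lambda(x),\qquad \rho_n(\lambda)=(f_\lambda^n)'(x(\lambda)),\qquad \rho_n=\rho_n(0),\qquad k_n=n+k .$$
By (F3) and Koebe's quarter theorem, the maps
$$G_n(\lambda,\zeta)=f_\lambda^n\bigl(x(\lambda)+\zeta/\rho_n(\lambda)\bigr)$$
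are holomorphic and uniformly bounded for small $\lambda$ and $|\zeta|<\delta$. They are univalent in $\zeta$, with $\partial_\zeta G_n(\lambda,0)=1$.

Pass to a subsequence along which $G_n\to G$. Then $\Gamma=G(0,\cdot)$ is univalent and $\Gamma(0)\in X\subset J(f)$. Since $J(f)$ is perfect, it meets
$$U=\Gamma(\{0<|\zeta|<\delta\}).$$

Write $P_k(\lambda)-x(\lambda)=b_0\lambda^\kappa(1+O(\lambda))$ with $b_0\ne0$ and $\kappa\geq1$. Choose $\varepsilon_n$ with $b_0\rho_n\varepsilon_n^\kappa=1$. These numbers tend to $0$ exponentially fast. The ratio $\rho_n(\lambda)/\rho_n$ is a product of $n$ factors, each uniformly $1+O(\lambda)$. So it tends to $1$ when $\lambda=O(\varepsilon_n)$.

Put $Z_n(\lambda)=\rho_n(\lambda)(P_k(\lambda)-x(\lambda))$. Then $Z_n(\varepsilon_n\mu)\to\mu^\kappa$, and
$$P_{k_n}(\varepsilon_n\mu)=G_n\bigl(\varepsilon_n\mu,Z_n(\varepsilon_n\mu)\bigr)\longrightarrow\Gamma(\mu^\kappa)$$
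locally uniformly for $|\mu|^\kappa<\delta$.

Write $z_*=\Gamma(\mu_*^\kappa)$. As $\mu_*\ne0$, the limit map is univalent near $\mu_*$. Inverting the approximating maps near $\mu_*$ gives $\Lambda_n$ and (2), with $\gamma=1/\kappa$.

By (G), there is $d\geq 1$ such that $f_\lambda^k(v(\lambda)+u)=P_k(\lambda)+u^dA(\lambda,u)$, with $A$ holomorphic and $A(0,0)\ne0$. Hence
$$f_\lambda^{k_n}(v(\lambda)+u)=G_n\bigl(\lambda,\;Z_n(\lambda)+\rho_n(\lambda)u^dA(\lambda,u)\bigr).$$
For $\lambda=\Lambda_n(z)$ we have $G_n(\lambda,Z_n(\lambda))=z$. In the stated limit, $Z_n(\lambda)\to\mu_*^\kappa$. This gives (3) with $\beta=\Gamma'(\mu_*^\kappa)A(0,0)$. ∎

## 5. Passing through a tract

In this section $v$ is an asymptotic value and $\Phi$ is as in (F2). We first connect $U$ to depth $t$ in the tract, with bounds polynomial in $t$.

**Lemma 6.** *Let $U\subset\mathbb C$ be open and meet $J(f)$, and let $t_n\to+\infty$. After passing to a subsequence, there are $z_*\in U$, $C>0$, integers $\ell_n=O(\log t_n)$, disks*
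$$B_n=D(a_n,2\sqrt{t_n}),\qquad \operatorname{Re}a_n=-t_n,$$
*and univalent maps $\theta_{n,j}:B_n\to\mathbb C$ for $0\le j\le\ell_n$, such that:*

* *$f\circ\theta_{n,j}=\theta_{n,j+1}$ for $j<\ell_n$, and $\theta_{n,\ell_n}=\Phi$;*
* *$\theta_{n,0}\to z_*$ uniformly;*
* *on $B_n$, for all $j$,*
$$|\theta_{n,j}|\le t_n^{C},\qquad|\theta_{n,j}'|\ge t_n^{-C}. \tag{4}$$

*Proof.* Let $F$ be univalent and zero-free on $\{\operatorname{Re}u>u_0\}$, where $u_0>0$. Koebe's theorems give a constant $K_F$ such that
$$\left|\frac{F'(u)}{F(u)}\right|\le\frac4{\operatorname{Re}u-u_0},\qquad |F(u)|\le K_F|u|^2,\qquad |F'(u)|\ge\frac1{K_F|u|^3} \tag{5}$$
whenever $\operatorname{Re}u\ge u_0+1$ and $|\operatorname{Im}u|\le\operatorname{Re}u$.

Write $t=t_n$ and $\hat B=D(-t,4\sqrt t)$. Apply (5) to $\Phi(-u)$ on a half-plane where it has no zero. For large $t$ we get, on $\hat B$,
$$|\Phi|\le t^3,\qquad|\Phi'|\ge t^{-4},\qquad|\Phi'/\Phi|\le5/t .$$

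*Step 1.* We construct univalent maps $\xi_0=\Phi,\xi_1,\dots,\xi_r$ on $\hat B$, with $r=O(\log t)$, such that
$$f\circ\xi_{j+1}=\xi_j,\qquad |\xi_j|\le t^3,\qquad|\xi_j'|\ge t^{-16}.$$
Along a subsequence, the last map $\xi_r$ will converge uniformly to a constant $y\in\hat{\mathbb C}$ that has infinitely many preimages.

If $f$ has infinitely many poles, take $r=0$ and $y=\infty$.

Otherwise $\infty$ is an asymptotic value; let $\Psi$ be as in (F2). Choose $R_0>1$ so that every finite value of modulus at least $R_0$ has infinitely many preimages. Shrink the half-plane so that $|\Psi|>R_0$ on it. By (5) there is $R>R_0$ such that $L(z)=\Psi(\log z)$ is defined and satisfies
$$|L(z)|\le|z|^{1/2},\qquad|L'(z)|\ge|z|^{-2},\qquad|zL'(z)/L(z)|\le1 \tag{6}$$
whenever $|z|\ge R/2$ and $|\operatorname{Im}\log z|\le4$.

Suppose $\xi_j$ is univalent and zero-free, with $|\xi_j'/\xi_j|\le5/t$. Then on $\hat B$ the function $\log\xi_j$ differs from its value at the centre by at most $20/\sqrt t$. If $|\xi_j(-t)|<R$, stop and put $r=j$. Otherwise put
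$$\xi_{j+1}=\Psi(\log\xi_j),$$
using the logarithm that is principal at the centre. By (6), $\xi_{j+1}$ again satisfies the supposition.

By (6) we also have $|\xi_j|\le t^{3/2^j}$. So the process stops after $O(\log t)$ steps, and
$$|\xi_j'|\ge t^{-4}\prod_{i<j}|\xi_i|^{-2}\ge t^{-16}.$$
Finally, $R_0\le|\xi_r(-t)|<R$, and the oscillation of $\log\xi_r$ tends to zero. So a subsequence of the maps $\xi_r$ converges to a constant $y$ with $R_0\le|y|\le R$.

*Step 2.* By (F1), $f^q(z_*)=y$ for some $z_*\in U$ and $q\geq1$. Choose a small neighbourhood $W$ of $z_*$ such that $f^q$ is a finite covering from $W\setminus\{z_*\}$ onto a punctured neighbourhood of $y$. We may assume that $f^j$ is finite on $\overline W$ for $j<q$.

The two disks $D(-t\pm2i\sqrt t,\,2\sqrt t)$ are disjoint and lie in $\hat B$. Since $\xi_r$ is injective, it omits $y$ on one of them. Call that disk $B_n$.

For large $n$ we can lift $\xi_r|_{B_n}$ to a map $\theta_{n,0}:B_n\to W$ with $f^q\circ\theta_{n,0}=\xi_r$. These lifts converge uniformly to $z_*$. Put $\ell_n=q+r$ and $\theta_{n,j}=f^j\circ\theta_{n,0}$. All these maps are univalent, because $\theta_{n,\ell_n}=\Phi$ is.

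For $j\ge q$, (4) was proved in Step 1. For $j<q$, the maps $\theta_{n,j}$ are uniformly bounded, and the spherical derivative of $f^{q-j}$ is bounded on $f^j(\overline W)$. Therefore
$$|\theta_{n,j}'|\ge\mathrm{const}\cdot\frac{|\xi_r'|}{1+|\xi_r|^2}\ge\mathrm{const}\cdot t^{-22}.\qquad∎$$

Write $\theta_n=\theta_{n,0}$. The next lemma shows that exponentially small changes of parameter have a negligible effect on this passage.

**Lemma 7.** *Fix $\gamma'>0$. Uniformly for $|w-a_n|\le\sqrt{t_n}$ and $|\lambda|\le e^{-\gamma't_n}$,*
$$f_\lambda^{\ell_n+1}(\theta_n(w))=v(\lambda)+e^{w+o(1)} .$$

*Proof.* Write $t=t_n$. By Montel's theorem, the maps $\lambda\mapsto\varphi_\lambda(z)$, $z\in\hat{\mathbb C}$, form a normal family. The same holds for $\psi_\lambda$. Hence $\varphi_\lambda$ and $\psi_\lambda^{-1}$ move every point a spherical distance $O(|\lambda|)$. For our values of $\lambda$, they move points of modulus at most $t^C$ a Euclidean distance $O(t^{2C}|\lambda|)$.

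If $D(w,\epsilon)\subset B_n$, then (4) and Koebe's quarter theorem give
$$\theta_{n,j}(D(w,\epsilon))\supset D\bigl(\theta_{n,j}(w),\,\epsilon t^{-C}/4\bigr).$$
So, whenever $D(w,1)\subset B_n$, each of $\varphi_\lambda$ and $\psi_\lambda^{-1}$ sends $\theta_{n,j}(w)$ to a point $\theta_{n,j}(w')$ with $|w'-w|=O(t^{3C}|\lambda|)$. The map $f$ sends $\theta_{n,j}(w)$ to $\theta_{n,j+1}(w)$, with the same $w$.

Since $f_\lambda=\varphi_\lambda\circ f\circ\psi_\lambda^{-1}$, the errors in the coordinate $w$ simply add. Their total is $O(\ell_nt^{3C}|\lambda|)=o(1)$, so the coordinate stays well inside $B_n$. We obtain
$$\psi_\lambda^{-1}\bigl(f_\lambda^{\ell_n}(\theta_n(w))\bigr)=\Phi(\tilde w),\qquad \tilde w=w+o(1),$$
and therefore $f_\lambda^{\ell_n+1}(\theta_n(w))=\varphi_\lambda(v+e^{\tilde w})$.

Now hold $\tilde w$ fixed and consider
$$Q(\mu)=\varphi_\mu(v+e^{\tilde w})-\varphi_\mu(v).$$
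For large $n$, this function maps a fixed disk about $0$ into the punctured unit disk. The branch of $\log Q$ with value $\tilde w$ at $0$ thus takes values in the left half-plane. The Schwarz lemma gives
$$|\log Q(\lambda)-\tilde w|=O(|\lambda|\,|\operatorname{Re}\tilde w|)=O(te^{-\gamma't})=o(1).\qquad∎$$

## 6. Proof of Theorem B

All error terms in this section are locally uniform in $(c,\zeta)\in\mathbb C^2$.

### Asymptotic values

Take $d,\gamma,k_n,\rho_n,U$ from Lemma 5 and put
$$t_n=\tfrac1d\log|\rho_n| .$$
Lemma 6 provides $z_*\in U$ and $a_n,\ell_n,\theta_n$. For this $z_*$, Lemma 5 provides $\beta$ and $\Lambda_n$. By (2), $|\Lambda_n|\le e^{-\gamma t_n/2}$ for large $n$, so Lemma 7 applies to the parameters $\Lambda_n(z)$.

Put $\sigma_n=\theta_n'(a_n)/d$. Cauchy's estimate gives $\sigma_n\to0$, and (4) gives $\log|\sigma_n|=O(\log t_n)$. Hence the equation
$$\beta\rho_ne^{dw_n}=\sigma_n \tag{7}$$
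has a solution with $\operatorname{Re}w_n=-t_n+O(\log t_n)$ and $|\operatorname{Im}(w_n-a_n)|\le\pi$. In particular, $|w_n-a_n|=o(\sqrt{t_n})$.

Define the affine map
$$\chi_n(\zeta)=\theta_n(w_n)+\sigma_n\zeta .$$
By Koebe's distortion theorem on $B_n$, we have $\theta_n'(w_n+\zeta/d)/\theta_n'(a_n)\to1$. So $\chi_n^{-1}(\theta_n(w_n+\zeta/d))\to\zeta$. Inverting these maps gives
$$\chi_n(\zeta)=\theta_n\bigl(w_n+\zeta/d+o(1)\bigr). \tag{8}$$

Since $\chi_n\to z_*$ locally uniformly, the maps $\lambda_n(c)=\Lambda_n(\chi_n(c))$ are defined on disks exhausting $\mathbb C$. By (2), $P_{k_n}(\lambda_n(c))=\chi_n(c)$.

Let $\lambda=\lambda_n(c)$. By (8) and Lemma 7,
$$f_\lambda^{\ell_n+1}(\chi_n(\zeta))=v(\lambda)+u,\qquad u=e^{w_n+\zeta/d+o(1)} .$$
By (7), $\beta\rho_nu^d=\sigma_ne^{\zeta+o(1)}$, which tends to $0$. We may therefore apply (3) with $z=\chi_n(c)$. With $N_n=k_n+\ell_n+1$, it gives
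$$f_\lambda^{N_n}(\chi_n(\zeta))=\chi_n(c)+\sigma_ne^{\zeta+o(1)}=\chi_n\bigl(c+e^{\zeta}+o(1)\bigr).$$
This proves the theorem for asymptotic values, with $\chi_{n,c}=\chi_n$.

### Critical values

Let $v=f(\omega)$, where $\omega$ is a critical point.

Suppose first that $\omega$ has finitely many preimages. Then $\omega$ is an asymptotic value by (F2). By (G), $f_\lambda(\varphi_\lambda(\omega))=v(\lambda)$ near $0$. So $0$ is a landing parameter for the asymptotic value $\omega$, and (G) still holds. Apply the preceding case to $\omega$ and decrease $k_n$ by one.

Otherwise take $U$ from Lemma 5. By (F1), there are $z_*\in U$ and $q$ with $f^{q-1}(z_*)=\omega$. Let $\omega'=f^i(z_*)$ be the first critical point on this orbit. The implicit function theorem gives a holomorphic $z_*(\lambda)$ with $z_*(0)=z_*$ and $f_\lambda^i(z_*(\lambda))=\psi_\lambda(\omega')$. By (G),
$$f_\lambda^q(z_*(\lambda)+\xi)=v(\lambda)+\xi^{d'}H(\lambda,\xi),$$
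where $d'\ge2$, $H$ is holomorphic and $H(0,0)\ne0$.

Put $\nu=dd'$ and choose $\sigma_n\to0$ with $\beta\rho_nH(0,0)^d\sigma_n^{\nu-1}=1$. The maps $z\mapsto z-z_*(\Lambda_n(z))$ converge to $z-z_*$ on $D_*$. So, on disks exhausting $\mathbb C$, there are holomorphic functions $y_n(c)\to z_*$ with
$$y_n(c)-z_*(\Lambda_n(y_n(c)))=\sigma_nc .$$

Set $\lambda_n=\Lambda_n\circ y_n$ and $\chi_{n,c}(\zeta)=z_*(\lambda_n(c))+\sigma_n\zeta$. Then $P_{k_n}(\lambda_n(c))=y_n(c)=\chi_{n,c}(c)$. By (3),
$$f_{\lambda_n(c)}^{k_n+q}(\chi_{n,c}(\zeta))=y_n(c)+\sigma_n\zeta^\nu(1+o(1))=\chi_{n,c}\bigl(c+\zeta^\nu+o(1)\bigr).\qquad∎$$

## 7. Proofs of Theorem A and Corollary C

**Lemma 8.** *Let $g_c(z)$ be $e^z+c$ or $z^\nu+c$, and let $s<2$. There are a parameter $c_0$ with $\dim_{\rm hyp}g_{c_0}>s$, an integer $j$, and a repelling periodic point $p(c)$, holomorphic near $c_0$, such that $g_c^j(c)-p(c)$ has an isolated zero at $c_0$.*

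*Proof.* For $z^\nu+c$, parameters with such an isolated zero are dense in the bifurcation locus, by Montel's theorem as in Lemma 3. Now use (F5) and lower semicontinuity.

For $e^z+c$, take $c_0=\log(2\pi i)$ and $g=g_{c_0}$. Then $p=g(c_0)=c_0+2\pi i$ is a fixed point with multiplier $2\pi i$. The relation does not persist, because $g_c^2(c)\ne g_c(c)$ at $c=0$.

It is known that $\dim_{\rm hyp}g=2$ (compare [DR]); here is a proof. The singular value lands on a repelling fixed point, so $J(g)=\mathbb C$. The set of points whose orbits tend to $\infty$ has zero area. For both facts see [EL].

So almost every orbit has a finite limit point and never hits $p$. If this limit point is $c_0$ or $p$, the orbit accumulates at $p$. Since $p$ is repelling, the orbit then visits a fixed small closed annulus about $p$ infinitely often.

Thus almost every orbit has a limit point in $\mathbb C\setminus\{c_0,p\}$. A small disk about that point misses the postsingular set $\{c_0,p\}$, so all its pullbacks are univalent. Hence almost every point is radial, and (F4) applies. ∎

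**Proof of Theorem A.** Let $V$ be an open set meeting $\mathcal A(v)$, and let $0<s<2$. We claim:
$$\text{there is }\lambda'\in V\cap\mathcal A(v)\text{ with }\dim_{\rm hyp}f_{\lambda'}>s. \tag{9}$$

Take $g_{n,c}\to g_c$ from Theorem B, and $c_0,j,p(c)$ from Lemma 8. For large $n$, the map $g_{n,c}$ has a repelling periodic point $p_n(c)$, holomorphic on a fixed neighbourhood of $c_0$, and $p_n\to p$. By Hurwitz's theorem, $g_{n,c}^j(c)-p_n(c)$ has an isolated zero $c_n$ with $c_n\to c_0$.

We have
$$P_{k_n+jN_n}(\lambda_n(c))=\chi_{n,c}\bigl(g_{n,c}^j(c)\bigr),$$
and $\chi_{n,c}(p_n(c))$ is a repelling periodic point of $f_{\lambda_n(c)}$. So $\lambda'=\lambda_n(c_n)\in V$ is a landing parameter. It lies in $\mathcal A(v)$ by Lemma 2.

Let $Y$ be a hyperbolic set of $g_{c_0}$ with $\dim Y>s$. The maps $g_{n,c_n}$ converge to $g_{c_0}$ uniformly near $Y$. By (F3) and (1), for large $n$ they have hyperbolic sets $Y_n$ with $\dim Y_n>s$. Then
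$$\bigcup_{0\le i<N_n}f_{\lambda'}^i\bigl(\chi_{n,c_n}(Y_n)\bigr)$$
is a hyperbolic set of $f_{\lambda'}$ of dimension greater than $s$. This proves (9).

By Lemma 4 applied at $\lambda'$, the landing parameters in $V$ have dimension at least $2m-2+s$. They lie in $\mathcal A(v)$ by Lemma 2. Letting $s\to2$ proves part 1.

For each $s<2$, the set $\{\lambda\in\mathcal A(v):\dim_{\rm hyp}f_\lambda>s\}$ is relatively open by (F3) and dense by (9). Baire's theorem gives part 2. The statements about $\mathrm{Bif}$ follow because it is the union of the finitely many sets $\mathcal A(v)$. ∎

**Proof of Corollary C.** (1) The family $\lambda\tan z$, $\lambda\neq0$, is natural. Its asymptotic value $i\lambda$ is a pole at $\lambda=-i\pi/2$, but not persistently, so it is active there. The set $\partial\mathcal T$ is the nonempty bifurcation locus of a natural family with two singular values [ABF2, Theorem B]. Theorem A applies to both families.

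(2) A transcendental meromorphic function has at least two singular values in $\hat{\mathbb C}$, so $f$ has a finite one, $v$. Choose $y\in\mathbb C\setminus S(f)$. It has infinitely many preimages, none of them critical. Fix one, $z_0$, and consider the natural family
$$F_a=a(f-y)+z_0,\qquad a\in\mathbb C\setminus\{0\}.$$
The map $F_a$ fixes $z_0$ with multiplier $af'(z_0)$, and it has the singular value $v(a)=a(v-y)+z_0$.

Choose another preimage $z_1$ of $y$, so far away that $a_1=(z_1-z_0)/(v-y)$ satisfies $|a_1f'(z_0)|>1$. Then $F_a(v(a))=z_0$ at $a=a_1$. This does not hold identically, since $f$ is not constant. So $a_1$ is a landing parameter, and $\mathcal A(v)\ne\emptyset$ by Lemma 2. Theorem A(2) now gives $a$ with $\dim_{\rm hyp}F_a=2$. ∎
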